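\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dual}[2]{\langle #1, #2\rangle}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Sharp frequency ranges for strong instability of standing waves
of a quadratic Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study blowup near ground states of a quadratic Klein-Gordon system
in one, two and three space dimensions.
We show that Ohta's sufficient condition for strong instability is valid also in one dimension,
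and that it is never optimal without mass resonance.
Near mass resonance we find the exact threshold frequency,
as well as unstable standing waves near which no solution blows up.
In three dimensions, far from mass resonance, all frequencies are strongly unstable.
\end{abstract}

\section{Introduction}

This paper deals with the Klein-Gordon system
\begin{equation} \label{nlkg}
\begin{cases}
\p_t^2 u_1-\Delta u_1+m_1^2 u_1=2 \overline u_1 u_2, \\
\p_t^2 u_2-\Delta u_2+m_2^2 u_2=u_1^2
\end{cases}
\end{equation}
for $u=(u_1,u_2):\R\times\R^N\to\C^2$, with masses $m_1,m_2>0$ and $N\in\{1,2,3\}$.

We identify $\C^2$ with the Euclidean space $\R^4$.
The norm and the real inner product of $L^2$ are written $\|\cdot\|$ and $(\cdot,\cdot)$,
and ``radial'' means ``even'' if $N=1$. Put
\[
D=\mathrm{diag}(1,2), \quad g(u)=\mathrm{Re}\,(u_1^2\overline u_2), \quad
G(u)=\int_{\R^N} g(u)\,dx .
\]
The energy and the charge of $U=(u,v)\in X=H^1(\R^N)^2\times L^2(\R^N)^2$ are
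\[
E(U)=\frac12\Bigl(\|v\|^2+\|\nabla u\|^2+\sum_{j=1}^2 m_j^2\|u_j\|^2\Bigr)-G(u),
\quad Q(U)=(v,iDu).
\]
The following local theory is standard (see \cite{GV, miyazaki}).

\begin{proposition} \label{lwp}
Each $U_0\in X$ is the initial value of a unique maximal solution
$U=(u,\p_t u)\in C([0,T_{\max}),X)$ of \eqref{nlkg}.
It conserves $E$ and $Q$, and if $T_{\max}<\infty$,
then $\|U(t)\|_X\to\infty$ as $t\to T_{\max}$.
\end{proposition}

Let $|\omega|<\omega_*:=\min\{m_1,m_2/2\}$, and put
$a=m_1^2-\omega^2$ and $b=m_2^2-4\omega^2$.
The function $e^{i\omega tD}\phi(x)$ solves \eqref{nlkg} when
\begin{equation} \label{SP}
-\Delta\phi_1+a\phi_1=2\overline\phi_1\phi_2, \quad
-\Delta\phi_2+b\phi_2=\phi_1^2 .
\end{equation}
Up to translations and the rotations $e^{i\vartheta D}$,
the ground state of \eqref{SP} is its unique positive radial solution
$\phi_\omega=(\phi_{1,\omega},\phi_{2,\omega})$
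(see Section \ref{sect:GS}). We write
\[
\Phi_\omega=(\phi_\omega,i\omega D\phi_\omega), \quad
q(\omega)=Q(\Phi_\omega)=\omega\|D\phi_\omega\|^2 .
\]

\begin{definition}
The standing wave $e^{i\omega tD}\phi_\omega$ is called \textit{strongly unstable}
if every neighborhood of $\Phi_\omega$ in $X$ contains initial data with $T_{\max}<\infty$.
It is called \textit{orbitally unstable} if, for some $\varepsilon>0$,
solutions starting arbitrarily close to $\Phi_\omega$ leave the $\varepsilon$-neighborhood of
$\{e^{i\vartheta D}\Phi_\omega(\cdot-y):\vartheta\in\R,\ y\in\R^N\}$.
\end{definition}

Building on Ohta and Todorova \cite{OT}, Miyazaki \cite{miyazaki} obtained
strong instability for all frequencies in dimensions four and five.
For $N\in\{2,3\}$ he obtained it when $m_2=2m_1$ (mass resonance) and $(5-N)\omega^2\le m_1^2$.
Ohta \cite{ohta} treated arbitrary masses for $N\in\{2,3\}$ under the condition
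\begin{equation} \label{SC1}
(5-N)\omega^2\le\min\{m_1^2,\,m_2^2/4\},
\end{equation}
or, more generally,
\begin{equation} \label{SC2}
\bigl\{m_1^2-(5-N)\omega^2\bigr\}\|\phi_{1,\omega}\|^2
+\bigl\{m_2^2-4(5-N)\omega^2\bigr\}\|\phi_{2,\omega}\|^2\ge0 .
\end{equation}
He left open whether these conditions are optimal for $m_2\ne2m_1$.
The later paper \cite{DDGW} concerns real solutions, hence $\omega=0$.
The proofs in \cite{miyazaki, ohta, OT} need the decay of radial functions and exclude $N=1$.
For the single Klein-Gordon equation on the line, the range of strong instability in \cite{LOT}
stops short of the critical frequency, at which Wu \cite{wu} proved orbital instability.

We have three main results.
Let $\Sigma$ be the set of parameters $\bp=(m_1,m_2,\omega)$ with $|\omega|<\omega_*$
that satisfy \eqref{SC2}.

\begin{theorem} \label{thm1}
Let $N\in\{1,2,3\}$. There is an open set of parameters $\mathcal U\supset\Sigma$ in which
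$e^{i\omega tD}\phi_\omega$ is strongly unstable if and only if $q'(\omega)\ge0$.
On $\Sigma$ we have $q'(\omega)>0$, except that $q'(\omega)=0$
when $m_2=2m_1$ and $(5-N)\omega^2=m_1^2$.

In particular, \eqref{SC2} implies strong instability.
Whenever $m_2\ne2m_1$, strong instability also holds
on an open interval of frequencies that violate \eqref{SC2}.
\end{theorem}

\begin{theorem} \label{thm2}
Let $N\in\{1,2,3\}$ and $0<\eta<1/4$.
If $m_2/m_1$ is sufficiently close to $2$, then $q'$ has exactly one zero $\omega_c$
in $[0,(1-\eta)m_1]$, and the following hold.
\begin{itemize}
\item[$(\mathrm{i})$]
The standing wave is strongly unstable for $|\omega|\le\omega_c$,
and it is not strongly unstable for $\omega_c<|\omega|\le(1-\eta)m_1$.
\item[$(\mathrm{ii})$]
Suppose that $m_2=2m_1$, or that $N\le2$ and $m_2>2m_1$.
Then, among all $|\omega|<\omega_*$, strong instability holds if and only if $|\omega|\le\omega_c$.
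\item[$(\mathrm{iii})$]
In all other cases, $((1-\eta)m_1,\omega_*)$ contains an open interval on which $q'>0$
and the standing wave is orbitally unstable, but not strongly unstable.
\end{itemize}
\end{theorem}

\begin{theorem} \label{thm3}
Let $N=3$. There is an absolute constant $C_*$ such that, if
\[
m_2\le m_1/25 \quad\mbox{or}\quad m_2\ge C_*m_1,
\]
then $e^{i\omega tD}\phi_\omega$ is strongly unstable for every $|\omega|<\omega_*$.
\end{theorem}

\begin{remark} \label{rem:explicit}
For each $N\in\{1,2,3\}$, we also prove strong instability when
\begin{equation} \label{SC3}
ab\ge288\,\omega^2(b+144\,\omega^2).
\end{equation}
Given $\eta>0$, this includes all $|\omega|\le(1-\eta)\omega_*$ once $m_2/m_1$ is small.
\end{remark}

\begin{remark}
One might expect that the standing wave is always strongly unstable
exactly when $q'(\omega)\ge0$, as it is under mass resonance.
Theorem \ref{thm2} (iii) disproves this.
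We do not obtain a classification for all masses.
For a general mass ratio we do not know whether strong instability
persists up to the first zero of $q'$,
and in case (iii) the frequencies closest to $\omega_*$ remain undecided.
\end{remark}

The proofs rest on a blowup criterion, Proposition \ref{crit}.
It applies a variance argument in the spirit of Glassey \cite{glassey} to the energy density,
and then the concavity method of Levine \cite{levine} with the weight $|x|^2$.
The criterion needs no symmetry,
and it allows us to add a time derivative to the virial functional.
For Theorems \ref{thm1} and \ref{thm2}, the added term comes from a local functional
of the kind used for orbital instability in \cite{GSS, SS}.
For large $m_2/m_1$, it comes from a nonlinear multiplier.
Small $m_2/m_1$ is treated by a separate differential inequality.

Section \ref{sect:virial} contains the blowup criterion,
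and Section \ref{sect:GS} the variational tools.
In Section \ref{sect:12} we deduce Theorems \ref{thm1} and \ref{thm2}
from the key Proposition \ref{key1}, which is proved in Section \ref{sect:key1}.
In Section \ref{sect:3} we prove Theorem \ref{thm3}
with the help of Proposition \ref{key2}, whose proof occupies Section \ref{sect:key2}.
Complex conjugation allows us to assume $\omega\ge0$ from now on.
The rescaling $\lambda^2u(\lambda t,\lambda x)$ multiplies $\bp$ by $\lambda$,
so we may also normalize one parameter.

\section{Virial identity and a blowup criterion} \label{sect:virial}

As in \cite{ohta}, let $\alpha=4-N$, $L(u)=G(u)-\frac12\|\nabla u\|^2$ and
\[
H(u,v)=-\frac\alpha2\|v\|^2+\frac\alpha2\sum_{j=1}^2m_j^2\|u_j\|^2-(\alpha+2)L(u).
\]
We first recall the arguments of Levine \cite{levine} and Cazenave \cite{cazenave}
in the form that we need.

\begin{lemma} \label{concave}
There are no nonnegative functions $y\in C^2[t_0,\infty)$ and $k$
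such that $(y')^2\le4yk$ and $y''\ge5k+1$ on $[t_0,\infty)$.
\end{lemma}

\begin{proof}
Otherwise $y>0$, $y'>0$ and $yy''\ge\frac54(y')^2$ for large $t$.
Then $y^{-1/4}$ is positive, concave and strictly decreasing on a half-line, which is impossible.
\end{proof}

\begin{lemma} \label{bound}
If $T_{\max}=\infty$, then $\|u(t)\|$ is bounded, and
$\int_0^t\|U(\tau)\|_X^2\,d\tau\le Ct$ for $t\ge1$.
\end{lemma}

\begin{proof}
The function $y=\|u\|^2$ satisfies
\begin{equation} \label{ypp}
y''=5\|v\|^2+\|\nabla u\|^2+\sum_{j=1}^2m_j^2\|u_j\|^2-6E .
\end{equation}
If $y$ is unbounded, then $y'>0$ and $y\min_j m_j^2>6E+1$ at some time.
By \eqref{ypp} both inequalities persist, contrary to Lemma \ref{concave} with $k=\|v\|^2$.
So $y$ is bounded. For $t\ge1$, \eqref{ypp} now gives
\[
t\int_0^t\|U\|_X^2\,d\tau\le C\int_0^{2t}(2t-\tau)(y''+6E)\,d\tau\le Ct^2 . \qedhere
\]
\end{proof}

Let $X_1=\{(u,v)\in X:|x|(|u|+|\nabla u|+|v|)\in L^2\}$.

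\begin{proposition} \label{crit}
Let $U(t)$ be a solution with $U(0)\in X_1$.
Suppose that there are $\delta,C>0$ and $A\in C^1[0,T_{\max})$ such that
\[
H(U(t))\le-\delta+A'(t), \quad |A(t)|\le C(1+\|U(t)\|_X^2)
\]
on $[0,T_{\max})$. Then $T_{\max}<\infty$.
\end{proposition}

\begin{proof}
Let $\mathfrak e$ be the energy density, and $\mathfrak e_0=\mathfrak e+g(u)$ its quadratic part.
The weight $\chi=\min\{1+|x|^2,n\}$ satisfies $|\nabla\chi|\le\chi$.
By the embedding $H^1\subset L^4$, applied to $\sqrt\chi\,u$, we have
\[
\frac d{dt}\int\chi\,\mathfrak e_0\,dx\le C(1+\|u\|_{L^4})\int\chi\,\mathfrak e_0\,dx
\]
uniformly in $n$. Thus $\int|x|^2\mathfrak e_0\,dx$ is locally bounded in time.
Since $x_ju$ solves a linear Klein-Gordon system with source
$x_jg'(u)-2\p_ju\in L^\infty_{\rm loc}L^2$, we get $x_jU\in C([0,T_{\max}),X)$.
The identities below are therefore justified by the usual truncation and regularization.

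Suppose that $T_{\max}=\infty$, and put $V(t)=\int|x|^2\mathfrak e\,dx$.
Local conservation of energy gives $V'=-2(x\cdot\nabla u,v)$.
The virial identity
\[
-\frac d{dt}(x\cdot\nabla u+2u,v)=H(U)
\]
then becomes $(V-2\|u\|^2)''=2H(U)$.
We integrate twice and use Lemma \ref{bound} to obtain $V(t)\le-\delta t^2+Ct$ for $t\ge1$.

On the other hand, $y=\int|x|^2|u|^2\,dx$ satisfies
\[
y''=\int|x|^2\Bigl(5|v|^2+|\nabla u|^2+\sum_{j=1}^2m_j^2|u_j|^2\Bigr)dx+2N\|u\|^2-6V .
\]
As $V\to-\infty$, this contradicts Lemma \ref{concave} with $k=\int|x|^2|v|^2\,dx$.
\end{proof}

\section{Characterizations of ground states} \label{sect:GS}

We write $\|f\|_a^2=\|\nabla f\|^2+a\|f\|^2$, and similarly for $b$. Define
\begin{gather*}
M_\omega(u)=\frac a2\|u_1\|^2+\frac b2\|u_2\|^2, \quad J_\omega=M_\omega-L,
\quad w=v-i\omega Du, \\
S_\omega(U)=E(U)-\omega Q(U)=J_\omega(u)+\frac12\|w\|^2, \quad
d(\omega)=J_\omega(\phi_\omega).
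\end{gather*}
We omit $\omega$ from the notation when it is fixed.
Ground states exist and are the minimizers of $J$ on the Nehari manifold
$\{u\ne0:\dual{J'(u)}{u}=0\}$ (see \cite{BrLi, HOT, ohta}).
The inequality $|\nabla|u_j||\le|\nabla u_j|$ and the maximum principle show that
they are positive up to a rotation $e^{i\vartheta D}$.
The next result is due to Lopes \cite{lopes} for $N=1$,
and to Chen and Wang \cite[Theorem 1.1]{CW} in general.
It is stated there for $2a^{-1}\phi(x/\sqrt a)$.

\begin{proposition} \label{CW}
For $a,b>0$, the system \eqref{SP} has, up to translations,
exactly one positive solution $\phi\in H^1(\R^N)^2$.
When centered, it is radial and decreasing, decays exponentially with its derivatives,
and depends continuously on $(a,b)$ in $H^2$.
On real functions, $J''(\phi)$ has Morse index one,
and its kernel is spanned by $\p_1\phi,\dots,\p_N\phi$.
\end{proposition}

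By the implicit function theorem, the dependence on $(a,b)$ is smooth in $H^2$.
In particular, $d'=-q$.
The proof of Theorem \ref{thm3} uses neither uniqueness nor nondegeneracy.

For $u^\lambda(x)=\lambda^2u(\lambda x)$ we have
$J(u^\lambda)=\lambda^\alpha M(u)-\lambda^{\alpha+2}L(u)$.
With $\gamma=G(\phi)$, the equation $J'(\phi)=0$ gives
\begin{equation} \label{poho}
\|\phi_1\|_a^2=2\gamma, \quad \|\phi_2\|_b^2=\gamma=2d, \quad
2L(\phi)=\alpha d, \quad 2M(\phi)=(\alpha+2)d .
\end{equation}
Put $\kappa=\alpha/(\alpha+2)$ and $\beta=(\kappa\omega q/d)^{1/2}$.
By \eqref{poho}, the condition \eqref{SC2} is equivalent to $\beta\le1$.

\begin{lemma} \label{GN}
For every $u\in H^1(\R^N)^2$,
\begin{gather}
\cD(u):=\frac1{2\sqrt\gamma}\|u_1\|_a^2\|u_2\|_b-G(u)\ge0, \label{GN1} \\
L(u)/L(\phi)\le\bigl(M(u)/M(\phi)\bigr)^{1/\kappa}. \label{GN2}
\end{gather}
If $L(u)=L(\phi)$ and $M(u)=M(\phi)$, then $u$ is a ground state.
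\end{lemma}

\begin{proof}
For \eqref{GN1}, we may assume $G(u)>0$, $\|u_1\|_a^2=2\gamma$ and $\|u_2\|_b^2=\gamma$.
Then $\gamma/2\le\max_{t>0}J(tu)=\gamma^3/(2G(u)^2)$, so $G(u)\le\gamma$.

For \eqref{GN2} we argue as in \cite{JJLC, ohta}.
By scaling we may assume $L(u)=L(\phi)$. The quantity
\[
\dual{J'(u^\lambda)}{u^\lambda}
=2\lambda^\alpha M(u)-\lambda^{\alpha+2}\bigl(3L(u)+\tfrac12\|\nabla u\|^2\bigr)
\]
vanishes at some $\lambda>0$, and there
$d\le J(u^\lambda)=J(\phi^\lambda)+\lambda^\alpha(M(u)-M(\phi))$.
Since $J(\phi^\lambda)<d$ unless $\lambda=1$, both remaining assertions follow.
\end{proof}

Optimizing \eqref{GN1} in $u_2$, and using $\cD(\phi)=0$, we find
\begin{equation} \label{GN3}
4\gamma=\inf_{f\ne0}\frac{\|f\|_a^4}{((b-\Delta)^{-1}f^2,f^2)} .
\end{equation}

Next we introduce potential well sets (compare \cite{PS, shatah, ohta}):
\begin{align*}
\cA_\omega^\pm&=\{U\in X:S_\omega(U)<d(\omega),\ \pm(L(u)-L(\phi_\omega))>0\}, \\
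\cB_\omega&=\{U\in\cA_\omega^+:Q(U)=q(\omega),\ U\mbox{ is radial}\}.
\end{align*}
Note that
\begin{equation} \label{data}
(\phi^\lambda,i\omega D\phi^\lambda)\in\cA^+\cap X_1 \quad\mbox{for }\lambda>1 .
\end{equation}
To each $u$ we attach numbers $s,k,l$ and a function $r$ by
\begin{gather*}
L(u)=(1+s)L(\phi), \quad \|u_1\|_a^2=2\gamma(1+k), \quad \|u_2\|_b=\sqrt\gamma\,(1+l), \\
r=u_2-(b-\Delta)^{-1}u_1^2 .
\end{gather*}
A direct computation gives
\begin{equation} \label{Jkl}
d-J(u)=\gamma\,l(k-l/2)-\cD(u).
\end{equation}

\begin{lemma} \label{wells}
The sets $\cA^\pm$ are open, $\cA^\pm$ and $\cB$ are invariant under the flow,
and $\cA^-$ is bounded. On $\cA^+$ we have
\begin{equation} \label{kl}
0<l<2k, \quad \cD(u)\le\gamma k^2/2, \quad \|r\|_b^2+\|w\|^2\le\gamma k^2 .
\end{equation}
\end{lemma}

\begin{proof}
Openness is clear.
By \eqref{GN2}, $L(u)=L(\phi)$ implies $S(U)\ge d$, which gives invariance.
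On $\cA^-$ the identity
\begin{equation} \label{L2}
M(u)+\tfrac12\|w\|^2=S(U)+L(u)
\end{equation}
bounds $\|u\|$ and $\|v\|$. The Gagliardo-Nirenberg inequality then gives
$\frac12\|\nabla u\|^2\le d+C\|\nabla u\|^{N/2}$, which bounds $\|\nabla u\|$.

Let $U\in\cA^+$. For $\lambda\ge1$ we have
$\lambda\p_\lambda J(u^\lambda)\le\lambda^\alpha(\alpha J(u)-2L(u))<0$.
By \eqref{Jkl}, $l(u^\lambda)$ does not vanish for $\lambda\ge1$.
It tends to $+\infty$, so $l(u)>0$.
The first two assertions of \eqref{kl} now follow from \eqref{Jkl}.
Finally, \eqref{GN3} gives
\[
\|r\|_b^2\le\gamma(1+l)^2-2G(u)+\gamma(1+k)^2=\gamma k^2-2(d-J(u)),
\]
and $2(d-J(u))\ge\|w\|^2$.
\end{proof}

The next lemma is a quantitative form of the key estimate of Ohta \cite[Proposition 3]{ohta}.
It retains information when $\beta>1$. Define
\begin{equation} \label{defF}
F(U)=\alpha(S(U)-d)-H(U)=\alpha\bigl(ds+\|v\|^2-\omega Q(U)\bigr).
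\end{equation}

\begin{lemma} \label{Fbound}
There is $c_0=c_0(N)\in(0,1)$ such that, on $\cB$,
\[
F(U)\ge\alpha d\,s\,\bigl(1-\beta+c_0\beta\min\{s,1\}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{poho}, \eqref{GN2} and Taylor's formula,
\begin{align}
\|w\|^2\le2(d-J(u))&\le(\alpha+2)d\,\{1+\kappa s-(1+s)^\kappa\} \nonumber \\
&=2\kappa d\,s^2\int_0^1(1-t)(1+ts)^{\kappa-2}\,dt \nonumber \\
&\le\kappa d\,s^2(1-c_0\min\{s,1\})^2 . \label{wbound}
\end{align}
Put $\zeta=\omega q-\|v\|^2=-(w,v)$.
If $\zeta>0$, then $\zeta^2\le\|v\|^2\|w\|^2\le\omega q\|w\|^2$.
Hence $\zeta\le\beta d\,s(1-c_0\min\{s,1\})$ in every case, and we apply \eqref{defF}.
\end{proof}

Below, $S''$, $L'$ and $Q'$ denote derivatives on $X$ at $\Phi$.
We write $\xi=(\xi_u,\xi_v)$ for elements of $X$, so that
\[
S''(\xi,\xi)=\dual{J''(\phi)\xi_u}{\xi_u}+\|\xi_v-i\omega D\xi_u\|^2 .
\]
Let $\psi=i\omega D\phi$, $\Lambda\phi=x\cdot\nabla\phi+2\phi=2(a\p_a+b\p_b)\phi$, and
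\[
\Xi=(\Lambda\phi,i\omega D\Lambda\phi), \quad Y=\Xi-\alpha(0,\psi).
\]
The vector $Y$ is the tangent at $\lambda=1$ to the curve
$(\phi^\lambda,\lambda^{-\alpha}\psi^\lambda)$, on which $Q=q$.
Differentiating the stationary equations in $\lambda$ and $\omega$, and using \eqref{poho}, we obtain
\begin{equation} \label{table}
\begin{aligned}
S''\Xi&=-2L', & \dual{Q'}{\Xi}&=\alpha q, & \dual{L'}{\Xi}&=(\alpha+2)L(\phi), \\
S''\p_\omega\Phi&=Q', & \dual{Q'}{\p_\omega\Phi}&=q', &
\dual{L'}{\p_\omega\Phi}&=-\alpha q/2 .
\end{aligned}
\end{equation}
Together with \eqref{defF}, this yields
\begin{equation} \label{SY}
S''(Y,\xi)=-2\dual{L'}{\xi}-\alpha(\psi,\xi_v-i\omega D\xi_u)=-\dual{F'(\Phi)}{\xi}.
\end{equation}

\begin{lemma} \label{coercive}
Let $X_0$ be the space of radial $\xi\in X$ with $((\xi_u)_1,i\phi_1)=0$.
There are $c,C>0$, locally uniform in $\bp$, such that
\[
S''(\xi,\xi)\ge c\|\xi\|_X^2-C\dual{L'}{\xi}^2 \quad\mbox{for }\xi\in X_0 .
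\]
\end{lemma}

\begin{proof}
The form $J''(\phi)$ splits into a real and an imaginary part.
By \eqref{table}, $\Lambda\phi$ is a negative direction,
and its $J''(\phi)$-orthogonal complement is $\ker L'$.
By Proposition \ref{CW}, the form is positive definite on the real radial functions in $\ker L'$.
At $(i\phi_1h_1,i\phi_2h_2)$, with $h_j$ real, it equals
\[
\int\bigl\{\phi_1^2|\nabla h_1|^2+\phi_2^2|\nabla h_2|^2+\phi_1^2\phi_2(2h_1-h_2)^2\bigr\}\,dx,
\]
which vanishes only on the multiples of $iD\phi$.
So $S''$ is positive definite on $X_0\cap\ker L'$.
It is a compact perturbation of a coercive form. Hence
$S''(\xi,\xi)+C\dual{L'}{\xi}^2+C((\xi_u)_1,i\phi_1)^2$
is coercive on radial functions for large $C$.
This property is stable under small changes of $\bp$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}} \label{sect:12}

If $m_2=2m_1$, then $\phi_\omega=(\phi_0)^\lambda$ with $\lambda=\sqrt a/m_1$. Thus
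\begin{equation} \label{res}
q(\omega)=C\omega(m_1^2-\omega^2)^{\alpha/2}, \quad
\beta^2=\frac{\alpha\omega^2}a, \quad \p_\omega\phi=-\frac\omega a\Lambda\phi .
\end{equation}
In this case the only positive zero of $q'$ is $m_1/\sqrt{5-N}$, and $q''<0$ there.

\begin{lemma} \label{slope}
If $\beta\le1$, then $q'(\omega)>0$, unless $m_2=2m_1$ and $(5-N)\omega^2=m_1^2$.
\end{lemma}

\begin{proof}
Suppose that $q'(\omega)\le0$. Then $\omega>0$.
Given $\xi\in X_0\cap\ker Q'$, choose $t$ with $\xi+t\p_\omega\Phi\in\ker L'$.
Lemma \ref{coercive} and \eqref{table} give $S''(\xi,\xi)+t^2q'\ge0$.
So $S''\ge0$ on $X_0\cap\ker Q'$.

This space contains $Y$, and $S''(Y,Y)=\alpha(\alpha+2)d(\beta^2-1)\le0$ by \eqref{SY}.
Therefore $S''(Y,\xi)=0$ for all $\xi\in X_0\cap\ker Q'$.
We take $\xi=((\phi_1,0),(-\psi_1,0))$ and $\xi=((0,\phi_2),(0,-\psi_2))$ in \eqref{SY}.
Since $L'(\phi)=M'(\phi)$, we find $a=\alpha\omega^2$ and $b=4\alpha\omega^2$.
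This is the exceptional case.
\end{proof}

The following obstruction to blowup is based on the idea of Shatah \cite{shatah}.

\begin{lemma} \label{trap}
If $\int_\sigma^\omega\{q(t)-q(\omega)\}\,dt>0$ for some $\sigma\in[0,\omega)$,
then the standing wave is not strongly unstable. This applies if $q'(\omega)<0$.
\end{lemma}

\begin{proof}
Since $d'=-q$, we have
$S_\sigma(\Phi_\omega)=d(\omega)+(\omega-\sigma)q(\omega)<d(\sigma)$.
Also $L(\phi_\omega)<L(\phi_\sigma)$ by \eqref{poho}.
Thus $\Phi_\omega$ lies in $\cA_\sigma^-$, which is open, invariant and bounded.
\end{proof}

\begin{lemma} \label{approx}
Suppose that $q'(\omega)>0$, or that $q'(\omega)=0$ and $q''(\omega)<0$.
Then $\Phi_\omega$ lies in the closure of $\cB_\omega\cap X_1$.
\end{lemma}

\begin{proof}
For $\omega=0$ use \eqref{data}. Let $\omega>0$.
For $\sigma<\omega$ close to $\omega$ we have $q(\sigma)<q(\omega)$.
Define $\lambda>1$ by $\lambda^\alpha q(\sigma)=q(\omega)$,
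and let $U=(\phi_\sigma^\lambda,i\sigma D\phi_\sigma^\lambda)$.
Then $Q(U)=q(\omega)$, $L(\phi_\sigma^\lambda)>L(\phi_\omega)$, and
\[
S_\omega(U)\le d(\sigma)-(\omega-\sigma)q(\omega)
=d(\omega)+\int_\sigma^\omega\{q(t)-q(\omega)\}\,dt<d(\omega).
\]
Moreover, $U\to\Phi_\omega$ as $\sigma\to\omega$.
\end{proof}

The main step is to carry the virial estimate across the boundary of $\Sigma$.

\begin{proposition} \label{key1}
Suppose that $\beta=1$ at $\bp_0$.
For every $\bp$ sufficiently close to $\bp_0$ with $q'(\omega)\ge0$,
there is a functional $A$ with $|A(U)|\le C\|U\|_X$ such that,
along every solution in $\cB$, the function $A(U(t))$ is $C^1$ and
\begin{equation} \label{keyineq}
H(U(t))\le\alpha\{S(U(t))-d\}+\frac d{dt}A(U(t)).
\end{equation}
\end{proposition}

We postpone the proof to Section \ref{sect:key1}.
We also need some information near $\omega_*$.

\begin{lemma} \label{endpoint}
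If $b\ge a$, then $d\le Ca^{\alpha/2}b$ and $q\le C\omega a^{1-N/2}b$, with $C=C(N)$.
If $m_2<2m_1$, or if $N=3$ and $m_2>2m_1$, then $q(\omega)\to\infty$ as $\omega\to\omega_*$.
\end{lemma}

\begin{proof}
Testing \eqref{GN1} with $u_1=u_2=e^{-a|x|^2}$ gives the bound on $d$.
The bound on $q$ follows from $a\|\phi\|^2\le2M(\phi)=(\alpha+2)d$.

Let $m_2<2m_1$, so that $b\to0$ while $a$ has a positive limit.
Suppose that $q$ is bounded along a sequence $\omega\to\omega_*$.
As $d$ decreases, $\phi$ is then bounded in $H^1$.
From $\gamma\le\|\phi_1\|_{L^3}^2\|\phi_2\|_{L^3}\le C\gamma\|\phi_2\|_{L^3}$
we get $\|\phi_2\|_{L^3}\ge c$.
Since $\phi$ is radial and decreasing, a subsequence converges in $L^3$.
The limit $(f,h)\in H^1(\R^N)^2$ satisfies $h\ne0$ and $-\Delta h=f^2$.
Testing with a cutoff function $\chi(x/n)$ gives $\int f^2\chi(x/n)\,dx\le Cn^{N/2-2}\to0$.
So $f=0$ and then $h=0$, a contradiction.

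Let $N=3$ and $m_2>2m_1$, so that $a\to0$ and $\gamma\to0$, while $b$ has a positive limit.
Then $\gamma\le\|\phi_1\|_{L^4}^2\|\phi_2\|\le C\|\phi_1\|^{1/2}\gamma^{5/4}$
shows that $\|\phi_1\|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The sign of $q'$ on $\Sigma$ is given by Lemma \ref{slope} and \eqref{res}.
Let $\mathcal U$ be the union of $\{\beta<1\}$ and the neighborhoods in Proposition \ref{key1}.
We take these so small that $q'>0$ or $q''<0$ throughout each of them.

Let $\bp\in\mathcal U$. If $q'(\omega)<0$, Lemma \ref{trap} excludes strong instability.
If $q'(\omega)\ge0$, then \eqref{keyineq} holds;
for $\beta<1$ it holds with $A=0$ by Lemma \ref{Fbound}.
Proposition \ref{crit}, with $\delta=\alpha\{d-S(U(0))\}$,
shows that all solutions starting in $\cB\cap X_1$ blow up.
Lemma \ref{approx} then gives strong instability.

Finally, fix $m_2\ne2m_1$. By Lemma \ref{endpoint},
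$q\to\infty$ or $d\to0$ as $\omega\to\omega_*$.
In both cases $q/d=-(\log d)'$ is unbounded, so $\beta>1$ somewhere.
As $\beta=0$ at $\omega=0$, the open set $\{\omega:\beta>1\}$ has a boundary point in $(0,\omega_*)$.
There $\beta=1$ and $q'>0$, so all nearby frequencies are strongly unstable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We normalize $m_1=1$.
As $m_2\to2$, the function $q$ converges in $C^2[0,1-\eta]$ to that in \eqref{res}.
So $q'$ has a single zero $\omega_c$ in this interval, where it changes from positive to negative,
and $\omega_c\to1/\sqrt{5-N}$.
In particular, it suffices to treat small $\eta$.
The open set $\mathcal U$ contains the compact set $\{(1,2,\omega):0\le\omega\le1/\sqrt{5-N}\}$.
Hence it contains $\{(1,m_2,\omega):0\le\omega\le\omega_c\}$ for $m_2$ near $2$.
Now (i) follows from Theorem \ref{thm1} and Lemma \ref{trap}.

For $m_2=2$, (ii) follows from \eqref{res} and Lemma \ref{trap}.
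Let $N\le2$, $m_2>2$ and $1-\eta\le\omega<1$.
Lemma \ref{endpoint} gives $q(\omega)\le Cb\le C(\eta+m_2-2)$,
whereas $\int_0^\omega q\,dt\ge\int_0^{1/2}q\,dt\ge c>0$.
If $\eta$ and $m_2-2$ are small, Lemma \ref{trap} applies with $\sigma=0$.

In case (iii), $q\to\infty$ at $\omega_*$.
Let $\omega_1$ be the largest point at which $q$ attains its minimum over $[\omega_c,\omega_*)$.
Then $\omega_1>1-\eta$.
The hypothesis of Lemma \ref{trap} holds at $\omega_1$ with $\sigma=\omega_c$,
hence in a neighborhood of $\omega_1$.
Since $q>q(\omega_1)$ to the right of $\omega_1$,
this neighborhood contains an open interval on which $q'>0$.
Orbital instability there follows from Lemma \ref{orbital} below.
\end{proof}

\section{Proof of Proposition \ref{key1}} \label{sect:key1}

In this section $\omega>0$, and constants are uniform for $\bp$ near a fixed parameter $\bp_0$.

\begin{lemma} \label{close}
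There are $s_0,C>0$ such that, for $\bp$ near $\bp_0$,
every $U\in\cB$ with $s\le s_0$ has the form
$e^{i\vartheta D}(\Phi+\xi)$ with $\xi\in X_0$ and $\|\xi\|_X\le Cs$.
\end{lemma}

\begin{proof}
Consider sequences $\bp_n\to\bp_0$ and $U_n\in\cB$ with $s_n\to0$.
By \eqref{GN2} and \eqref{L2}, we have $w_n\to0$, $M(u_n)\to M(\phi)$ and $L(u_n)\to L(\phi)$,
where $M$ and $\phi$ refer to $\bp_0$.
As in Lemma \ref{wells}, $u_n$ is bounded in $H^1$.
Since $G(u_n)\ge L(u_n)\ge c$, translates of a subsequence have a weak limit $u\ne0$ \cite{lions}.
Let $z_n$ be the difference between these translates and $u$.
Along a further subsequence, the Brezis-Lieb splitting gives
\[
M(\phi)=M(u)+\lim M(z_n), \quad L(\phi)=L(u)+\lim L(z_n).
\]
With $\mu=M(u)/M(\phi)\in(0,1]$, \eqref{GN2} gives
$1\le\mu^{1/\kappa}+(1-\mu)^{1/\kappa}$, so $\mu=1$.
Then $G(z_n)\to0$, and $L(u)\le L(\phi)$ forces $\|\nabla z_n\|\to0$.
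By Lemma \ref{GN}, $u$ is a ground state.
Thus $u_n-e^{i\vartheta D}\phi(\cdot-y_n)\to0$ in $H^1$ for some $\vartheta$ and $y_n$.
Since $u_n$ is even, $y_n\to0$.

Consequently, if we choose $\vartheta=\arg\int u_1\phi_1\,dx$,
then $\xi\in X_0$, and $\|\xi\|_X$ is as small as we wish when $s$ and $|\bp-\bp_0|$ are small.
Since $\dual{L'}{\xi}=sL(\phi)+O(\|\xi\|_X^2)$, Lemma \ref{coercive} yields
\[
0>S(U)-d\ge c\|\xi\|_X^2-Cs^2-C\|\xi\|_X^3 . \qedhere
\]
\end{proof}

The next construction is a version of the Lyapunov functional of \cite{GSS, SS},
cut off so that it is defined on all of $X$.

\begin{lemma} \label{AB}
Let $B=(f,ih)$, where $f,h\in H^2(\R^N)^2$ are real and $\dual{Q'}{B}=0$.
There are functionals $A_B$ and $R_B$, linear in $B$ and invariant under $e^{i\vartheta D}$,
such that $\frac d{dt}A_B(U)=R_B(U)$ along solutions, and $|A_B(U)|\le C\|B\|_{H^2}\|U\|_X$.
The functional $R_B$ is smooth in $(\bp,U)$, and
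\[
R_B(\Phi)=0, \quad R_B'(\Phi)=S''B, \quad
|R_B(U)|\le C\|B\|_{H^2}(1+s) \ \mbox{ on }\cB .
\]
\end{lemma}

\begin{proof}
Let $\ell(U)=(u,ih)-(v,f)$. Then $\frac d{dt}\ell(U)=\dual{E'(U)}{B}$ along solutions,
and $\ell(iDU)=\dual{Q'(U)}{B}$. Put
\[
z=|z|e^{i\vartheta}=\|\phi_1\|^{-2}\int u_1\phi_1\,dx, \quad
\dot z=\|\phi_1\|^{-2}\int v_1\phi_1\,dx, \quad \tilde U=e^{-i\vartheta D}U .
\]
Fix $\chi\in C_c^\infty(0,\infty)$ with $\chi=1$ near $1$,
and let $A_B(U)=\chi(|z|)\ell(\tilde U)$. Its time derivative is
\[
R_B(U)=\chi(|z|)\dual{E'(\tilde U)-\mathrm{Im}(\dot z/z)\,Q'(\tilde U)}{B}
+|z|\chi'(|z|)\,\mathrm{Re}(\dot z/z)\,\ell(\tilde U).
\]
Near $\Phi$ this equals
$\dual{S'(\tilde U)}{B}-\{\mathrm{Im}(\dot z/z)-\omega\}\dual{Q'(\tilde U)}{B}$.
Both factors of the last term vanish at $\Phi$.
Since $S'(\Phi)=0$ and $S''(iD\Phi)=0$, we get $R_B(\Phi)=0$ and $R_B'(\Phi)=S''B$.
Moving the derivatives onto $f$ and using $H^2\subset L^\infty$, we have
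$|R_B(U)|\le C\|B\|_{H^2}(1+\|u\|^2+\|v\|^2)$.
The last assertion now follows from \eqref{L2}.
\end{proof}

We replace the scaling direction $Y$ by
\[
Z=\nu\,\Xi-\alpha\omega\,\p_\omega\Phi, \quad \nu=\omega q'/q .
\]
For $\nu\ge0$, \eqref{table} gives
\begin{equation} \label{Z}
S''Z=-2\nu L'-\alpha\omega Q', \quad \dual{Q'}{Z}=0, \quad
\dual{L'}{Z}\ge\alpha^2\omega q/2>0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{key1}]
Let $R=R_{Z-Y}$. It suffices to find $\tau\in(0,1]$ such that
\begin{equation} \label{goal}
F-\tau R\ge0 \quad\mbox{on }\cB,
\end{equation}
for then \eqref{keyineq} holds with $A=-\tau A_{Z-Y}$.
By \eqref{SY}, \eqref{Z} and Lemma \ref{AB}, the functional
\[
\cN=F-R-2\nu(L-L(\phi))-\alpha\omega(Q-q)
\]
satisfies $\cN(\Phi)=0$ and $\cN'(\Phi)=0$. Moreover,
\begin{equation} \label{FR}
F-R=\alpha d\,\nu s+\cN \quad\mbox{on }\cB .
\end{equation}
For any fixed $s_0>0$, Lemmas \ref{Fbound} and \ref{AB} give constants $c_1,C_1>0$ such that,
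for $\bp$ close enough to $\bp_0$,
\begin{equation} \label{far}
F\ge c_1s, \quad |R|\le C_1\|Z-Y\|_{H^2}\,s \quad\mbox{on }\cB\cap\{s\ge s_0\}.
\end{equation}

\noindent (Case 1) \hspace{1mm}
Suppose that $m_2\ne2m_1$ at $\bp_0$. Then $\nu>0$ at $\bp_0$ by Lemma \ref{slope}.
Lemma \ref{close} gives $\cN=O(s^2)$ for small $s$.
By \eqref{FR}, we can fix $s_0$ and $c_2>0$ such that $F-R\ge c_2s$ for $s\le s_0$.
By \eqref{far}, we can then fix $\tau$ such that \eqref{goal} holds for $s\ge s_0$.
For $s\le s_0$, Lemma \ref{Fbound} gives
\[
F-\tau R=(1-\tau)F+\tau(F-R)\ge(\tau c_2-\alpha d\,|\beta-1|)\,s,
\]
which is positive when $\bp$ is close enough to $\bp_0$.

\vspace{1mm} \noindent (Case 2) \hspace{1mm}
Suppose that $m_2=2m_1$ at $\bp_0$. We take $\tau=1$.
By \eqref{res}, $\nu=0$ and $Z=Y$ at $\bp_0$.
So $\nu$ and $\|Z-Y\|_{H^2}$ are $O(\varepsilon)$, where $\varepsilon=|\bp-\bp_0|$.
At $\bp_0$ we have $R=0$ and $\alpha\omega q=(\alpha+2)d$, whence
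\[
\cN(\phi^\lambda,\lambda^{-\alpha}\psi^\lambda)
=d\,\{\alpha(\lambda^{\alpha+2}-1)+(\alpha+2)(\lambda^{-\alpha}-1)\}.
\]
The second derivative at $\lambda=1$ is $2\alpha(\alpha+1)(\alpha+2)d>0$.
Since $\cN'(\Phi)=0$, continuity gives $\cN''(\Phi)(Z,Z)\ge c>0$ near $\bp_0$.

Let $U\in\cB$ with $s$ small, and let $\xi$ be as in Lemma \ref{close}. Write
\[
\xi=tZ+\xi^\perp, \quad t=sL(\phi)/\dual{L'}{Z}.
\]
Then $t$ is comparable to $s$, and $\xi^\perp\in X_0$.
Expanding $L(u)=(1+s)L(\phi)$ and $Q(U)=q$, we see that
$\dual{L'}{\xi^\perp}$ and $\dual{Q'}{\xi^\perp}$ are $O(s^2)$.
By \eqref{Z}, $S''(Z,\xi^\perp)=O(s^2)$ and $S''(Z,Z)=O(\varepsilon)$. Therefore
\[
0>2\{S(U)-d\}=S''(\xi^\perp,\xi^\perp)+O(\varepsilon s^2+s^3),
\]
and Lemma \ref{coercive} gives $\|\xi^\perp\|_X\le Cs\sqrt{\varepsilon+s}$. It follows that
\[
\cN(U)\ge cs^2-Cs^2\sqrt{\varepsilon+s}.
\]
Since $\nu\ge0$, \eqref{FR} proves \eqref{goal} for $s\le s_0$,
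with a fixed $s_0>0$ and all small $\varepsilon$.
For $s\ge s_0$, \eqref{goal} follows from \eqref{far} when $\varepsilon$ is small.
\end{proof}

The same tools give the instability criterion of \cite{GSS, SS} for our system.

\begin{lemma} \label{orbital}
If $q'(\omega)>0$, then the standing wave is orbitally unstable.
\end{lemma}

\begin{proof}
By \eqref{Z} and Lemmas \ref{close} and \ref{AB},
$R_Z=-\alpha d\,\nu s+O(s^2)\le-cs$ on $\cB\cap\{s\le s_0\}$ for some $s_0>0$.
Along a solution in $\cB$, \eqref{wbound} gives $\kappa d\,s^2\ge2(d-S)>0$.
If the solution remained in $\{s\le s_0\}$, it would be bounded and global,
and yet $A_Z(U(t))\to-\infty$.
So it reaches $s>s_0$, which keeps it at a fixed distance from the orbit at that time.
Now apply Lemma \ref{approx}.
\end{proof}

\section{Proof of Theorem \ref{thm3}} \label{sect:3}

If $u$ solves \eqref{nlkg}, then $\tilde u=e^{-i\omega tD}u$ satisfies
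\begin{equation} \label{rot}
\p_t^2\tilde u+2i\omega D\p_t\tilde u+J'(\tilde u)=0, \quad
\p_t\tilde u=e^{-i\omega tD}w .
\end{equation}
When $b$ is small, $\phi_2$ has a long tail with large $L^2$ norm.
We subtract this tail before differentiating the $L^2$ norm of the solution.

\begin{lemma} \label{tail}
Let $N\in\{1,2,3\}$, $\mu=144\,\omega^2$ and $\chi=(b+\mu-\Delta)^{-1}\phi_1^2$.
If $(\chi,\phi_1^2)>\mu\|\phi_1\|^2$, then the standing wave is strongly unstable.
\end{lemma}

\begin{proof}
Put $h=\phi_2-\chi$. Since $(b-\Delta)\phi_2=\phi_1^2$, we have
\[
K^2:=\gamma-\|h\|_b^2=(\chi,\phi_1^2)+\mu\|\chi\|^2>\mu\|\phi-(0,h)\|^2,
\]
where we take $K>0$. Consider the solution with the data \eqref{data}, and put
\[
y(t)=\|\tilde u(t)-(0,h)\|, \quad y_0=y(0), \quad \delta=3\{d-S(U(0))\}>0 .
\]
We have $y>0$, because $u_1\ne0$ on $\cA^+$. Also $|y'|\le\|w\|$ and $y'(0)=0$.
For $\lambda$ close to $1$, we have $K\ge12\omega y_0$. By \eqref{rot},
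\[
yy''+(y')^2\ge\|w\|^2-4\omega y\|w\|-\dual{J'(u)}{u}-\|r\|_b\|h\|_b .
\]
From \eqref{kl} and the Cauchy-Schwarz inequality,
\begin{gather*}
-\dual{J'(u)}{u}=\tfrac12\|u_1\|_a^2+\tfrac12\|u_2\|_b^2-3J(u)
\ge\gamma k+\tfrac32\|w\|^2+\delta, \\
\|r\|_b\|h\|_b+K\|w\|\le\gamma k .
\end{gather*}
Hence
\begin{equation} \label{ode}
yy''+(y')^2\ge\delta+\tfrac52\|w\|^2+4\omega(3y_0-y)\|w\| .
\end{equation}

Let $\Theta=y'-8\omega(y-y_0)$, so that $\Theta(0)=0$.
As long as $\Theta\ge0$, we have $y\ge y_0$, $y'\ge0$ and $5y'+4\omega(3y_0-y)\ge0$.
We may then replace $\|w\|$ by the smaller number $y'$ in \eqref{ode}, and obtain
\[
y\Theta'\ge\delta+\tfrac32y'\Theta>0 .
\]
Thus $\Theta$ is strictly increasing on $[0,T_{\max})$.
If $T_{\max}=\infty$, then $y'\ge\Theta(1)>0$ for $t\ge1$, contrary to Lemma \ref{bound}.
\end{proof}

By the Plancherel theorem, $(\chi,\phi_1^2)\ge b\gamma/(b+\mu)$.
Since $2\gamma>a\|\phi_1\|^2$, Lemma \ref{tail} applies under \eqref{SC3}.
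This proves Remark \ref{rem:explicit}.

For large $m_2/m_1$ we use the following estimate, proved in Section \ref{sect:key2}.

\begin{proposition} \label{key2}
Let $N=3$. There is $C_*>0$ with the following property.
If $m_2\ge C_*m_1$ and $0\le\omega<m_1$, there is a functional $A$ with $|A(U)|\le C\|U\|_X^2$
such that, along every radial solution in $\cA^+$, the function $A(U(t))$ is $C^1$ and
\[
H(U(t))\le3\{S(U(t))-d\}+\frac d{dt}A(U(t)).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $m_2\ge C_*m_1$, apply Propositions \ref{crit} and \ref{key2} to the data \eqref{data}.

Let $m_2\le m_1/25$, and normalize $a=1$.
Since $\omega<m_1/50$, we have $\sqrt b\le m_2<0.041$ and $\sqrt\mu\le6m_2<1/4$.
The kernel of $(b-\Delta)^{-1}$ is $e^{-\sqrt b|x|}/(4\pi|x|)$,
which is at least $(|x|^{-1}-\sqrt b)/(4\pi)$.
The function $f=e^{-|x|/\sqrt3}$ satisfies
\[
\|f\|_a^2=\frac43\|f\|^2, \quad
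\iint\frac{f(x)^2f(y)^2}{|x-y|}\,dx\,dy=\frac5{8\sqrt3}\|f\|^4 .
\]
So \eqref{GN3} gives
\[
\gamma\le\frac{16\pi}9\Bigl(\frac5{8\sqrt3}-0.041\Bigr)^{-1}<6\pi .
\]
By \eqref{poho}, $\|\phi_1\|^2\le3\gamma/2<9\pi$.
The kernels of $(b-\Delta)^{-1}$ and $(b+\mu-\Delta)^{-1}$ differ by at most $\sqrt\mu/(4\pi)$.
Therefore
\[
\frac{(\chi,\phi_1^2)}{\|\phi_1\|^2}
\ge\frac\gamma{\|\phi_1\|^2}-\frac{\sqrt\mu}{4\pi}\|\phi_1\|^2
\ge\frac23-\frac9{16}>\frac1{16}>\mu,
\]
and Lemma \ref{tail} applies.
\end{proof}

\section{Proof of Proposition \ref{key2}} \label{sect:key2}

Here $N=3$ and $\alpha=1$. We normalize $b=1$ and put $\rho=\sqrt{m_1}$.
Then $\rho\to0$ as $m_2/m_1\to\infty$, uniformly in $\omega$, and
\[
\omega\le\rho^2, \quad a\le\rho^4 .
\]
We assume that $\rho$ is small. Constants are independent of $\rho$ and $\omega$.

At small amplitudes one expects $u_2\approx u_1^2$, so that $u_1$ obeys a cubic equation
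(for ground states, see \cite{ZZS}).
Our multiplier turns $H$ into the virial functional of that equation where $|u|\ll\rho$,
and it saturates where $|u|\gg\rho$. For $u\in\C^2$ define
\begin{gather*}
\theta=\frac\rho{\sqrt{\rho^2+|u|^2}}, \quad
\Psi=\frac\rho2\sqrt{\rho^2+|u|^2}-\frac32\theta^2g, \quad
\Omega=6\theta^2\,\mathrm{Im}(u_1^2\overline u_2), \\
\Gamma=iD(u-2\Psi')+\Omega', \quad
\Pi=a|u_1|^2+|u_2|^2+\Psi'\cdot\{(au_1,u_2)-g'\}, \\
P=(1-\theta)(|u_2|^2+\theta^2|u_1|^4).
\end{gather*}
Primes denote derivatives on $\R^4$; thus $g'=(2\overline u_1u_2,u_1^2)$.

\begin{lemma} \label{pointwise}
For all $u\in\C^2$,
\begin{gather}
|(\theta^2g)''|\le C\rho, \quad (\tfrac12-C\rho)\theta^3\le\Psi''\le1, \label{pw1} \\
|\Gamma|^2\le C\rho^{-2}P, \label{pw2} \\
\Pi\ge(1+\tfrac\theta2-C\rho)\,a|u_1|^2+\tfrac34|u_2-\theta u_1^2|^2+\tfrac15P . \label{pw3}
\end{gather}
\end{lemma}

\begin{proof}
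Regard $n_0=(\rho^2+|u|^2)^{1/2}$ and $n_1=g/n_0^2$ as functions of $(\rho,u)\in\R^5\setminus\{0\}$.
They are smooth and homogeneous of degree one, so their Hessians annihilate the radial direction.
The Hessian of $n_0$ is $n_0^{-1}$ times the projection onto the orthogonal complement of that direction.
Hence $\pm n_1''\le Cn_0''$.
On the $u$-directions, $\theta^3\le\rho n_0''\le1$.
Since $\theta^2g=\rho^2n_1$ and $\Psi=\frac\rho2(n_0-3\rho n_1)$, we get \eqref{pw1}.

Next, we have
\begin{equation} \label{grad}
\theta^2|u|^2=\rho^2(1-\theta^2), \quad
\Psi'=\frac\theta2u-\frac32\theta^2g'+3\theta^4\rho^{-2}g\,u .
\end{equation}
In the second component of $\Gamma$, the terms $6i\theta^2u_1^2$ and $-6i\theta^2u_1^2$ cancel.
What remains satisfies $|\Gamma|\le2(1-\theta)|u|+C\theta^2|u_1||u_2|$.
Now \eqref{pw2} follows from
\[
(1-\theta)|u_1|^2\le\rho^{-2}\theta^2|u|^2|u_1|^2\le\rho^{-2}\theta^2|u_1|^4+|u_2|^2,
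\quad \theta^2|u_1|^2\le2\rho^2(1-\theta).
\]

Finally, inserting \eqref{grad} and completing the square, we find
\begin{align*}
\Pi={}&(1+\tfrac\theta2)a|u_1|^2+\tfrac34(1+\theta)|u_2-\theta u_1^2|^2
+\tfrac14(1-\theta)(|u_2|^2+3\theta^2|u_1|^4) \\
&+6\theta^2|u_1u_2|^2-3a\theta^2g+3\theta^4\rho^{-2}g\,(a|u_1|^2+|u_2|^2-3g).
\end{align*}
By \eqref{grad}, we have $\theta^2|g|\le\rho|u_1|^2$,
$\theta^4\rho^{-2}|g|\le2\rho(1-\theta)$ and $\theta^4\rho^{-2}g^2\le2\rho^2P$.
So the last two terms are bounded by $C\rho(a|u_1|^2+P)$, and \eqref{pw3} follows.
\end{proof}

We write $\|u\|_\omega^2=\|u_1\|_a^2+\|u_2\|_b^2$, and $\|\cdot\|_*$ for the dual norm.

\begin{lemma} \label{near}
Let $U\in\cA^+$ with $k\le1/2$, and put
$p_1=\|\nabla u_1\|^2/\|u_1\|_a^2$ and $p_2=\|\nabla u_2\|^2/\|u_2\|_b^2$. Then
\[
\|J'(u)\|_*\le C\sqrt\gamma\,k, \quad
(2p_1+p_2-\tfrac32)^2\le-3\log(1-k^2/2).
\]
\end{lemma}

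\begin{proof}
By \eqref{GN1}, \eqref{kl} and polarization, $\cD''$ is bounded by an absolute constant
on the ball of radius $\sqrt\gamma/2$ about $u$, in the norm $\|\cdot\|_\omega$.
For $\|\xi\|_\omega=\sqrt\gamma\,k$ we therefore have
$0\le\cD(u+\xi)\le\dual{\cD'(u)}{\xi}+C\gamma k^2$.
So $\|\cD'(u)\|_*\le C\sqrt\gamma\,k$.
Differentiating \eqref{Jkl} and using $0<l<2k$, we get the first bound.

Applied to $u(e^{t/2}x)$, \eqref{GN1} gives $G(u)\le\gamma(1+k)(1+l)e^{\varphi(t)}$, where
\[
\varphi(t)=\log(1-p_1+p_1e^t)+\tfrac12\log(1-p_2+p_2e^t)-\tfrac34t .
\]
Since $\cD(u)\le\gamma k^2/2$, it follows that $e^{\varphi}\ge1-k^2/2$ on $\R$.
We have $\varphi(0)=0$, $2\varphi'(0)=2p_1+p_2-\frac32$ and $\varphi''\le\frac38$.
Hence $\inf\varphi\le-\frac43\varphi'(0)^2$, which proves the second bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key2}]
Define
\[
A(U)=-(w,\Psi'(u))+\omega\int\Omega(u)\,dx .
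\]
Since $|\Psi'|\le|u|$ and $|\Omega|\le C|u|^2$, we have $|A(U)|\le C\|U\|_X^2$.
The functions $\Psi$ and $\Omega$ are invariant under $e^{i\vartheta D}$
and have bounded second derivatives.
So we may differentiate $A$ along solutions by means of \eqref{rot}.
With the identity $3S-H=2M(u)+2\|w\|^2+\omega(w,iDu)$, this gives
\[
3S-H+\frac{dA}{dt}=W(u)+\int\{2|w|^2-\Psi''(w,w)\}\,dx+\omega(w,\Gamma),
\]
where
\[
W(u)=2M(u)+\dual{J'(u)}{\Psi'(u)}
=\int\Bigl\{\sum_{j=1}^3\Psi''(\p_ju,\p_ju)+\Pi\Bigr\}dx .
\]
By \eqref{pw1} and \eqref{pw2}, for an absolute constant $C_0$ we have
\[
3S-H+\frac{dA}{dt}\ge\mathcal F(U):=W(u)+\|w\|^2-C_0\rho\,\|w\|\Bigl(\int P\,dx\Bigr)^{1/2}.
\]
It remains to show that $\mathcal F\ge3d$ on the radial elements of $\cA^+$ when $\rho$ is small.
Suppose not. Then there are parameters with $\rho\to0$
and radial $U\in\cA^+$ with $\mathcal F(U)<3d=3\gamma/2$.
We suppress the index of the sequence and pass to subsequences freely.

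\vspace{1mm} \noindent (Step 1) \hspace{1mm}
We show that the rescaled sequence is bounded. Write
\[
u_1(x)=\sqrt a\,f(\sqrt a\,x), \quad u_2(x)=a\,h(\sqrt a\,x), \quad \gamma=\sqrt a\,\hat\gamma,
\]
and regard $\theta$ as a function of the new variable. By \eqref{GN3},
\begin{equation} \label{gamma0}
4\hat\gamma=\inf_{\varphi\ne0}\frac{\|\varphi\|_{H^1}^4}{((1-a\Delta)^{-1}\varphi^2,\varphi^2)}
\ \longrightarrow\
4\gamma_0:=\inf_{\varphi\ne0}\frac{\|\varphi\|_{H^1}^4}{\|\varphi\|_{L^4}^4}>0,
\end{equation}
because the denominator increases to $\|\varphi\|_{L^4}^4$ as $a\downarrow0$.
From $\mathcal F(U)<3\gamma/2$, Lemma \ref{pointwise} and Young's inequality, we obtain
\begin{multline} \label{scaled}
\int\Bigl\{(\tfrac12-C\rho)\theta^3(|\nabla f|^2+a|\nabla h|^2)+(1+\tfrac\theta2-C\rho)|f|^2 \\
+\tfrac34|h-\theta f^2|^2+\tfrac16(1-\theta)(|h|^2+\theta^2|f|^4)\Bigr\}dx\le\tfrac32\hat\gamma .
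\end{multline}
In particular, $\int P\,dx\le9\gamma$, and $f$ is bounded in $L^2$.
Since $|\nabla(\theta^2u_1)|\le3\theta^2|\nabla u|$,
the function $\theta^2f$ is bounded in $H^1$, hence in $L^4$.
So $h$ is bounded in $L^2$: use the third term of \eqref{scaled} where $\theta>1/2$,
and the fourth term elsewhere.

The inequality $J(u)<d$ reads
\begin{equation} \label{Jscaled}
\|f\|_{H^1}^2+a\|\nabla h\|^2+\|h\|^2-2(f^2,h)<\hat\gamma .
\end{equation}
As $(f^2,h)\le C\|\nabla f\|^{3/2}$, the function $f$ is bounded in $H^1$.
By radial compactness, $f\to f_0$ weakly in $H^1$, strongly in $L^4$ and almost everywhere.
Moreover, $\theta\to1$ almost everywhere, since
$1-\theta^2\le\rho^2(|f|^2+|h|^2)$.

\vspace{1mm} \noindent (Step 2) \hspace{1mm}
We identify the limit. Define $t,n,z\ge0$ by
\[
\|\nabla f_0\|^2=\tfrac32\gamma_0t, \quad \|f_0\|^2=\tfrac12\gamma_0n, \quad
\|f_0\|_{L^4}^4=\gamma_0z .
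\]
Lower semicontinuity in \eqref{scaled} gives $t+n\le2$.
The definition of $\gamma_0$, applied to the dilations of $f_0$, gives $z^2\le t^3n$.
We have $\|f\|_{H^1}^2=2\hat\gamma(1+k)$, and \eqref{Jscaled} can be written as
\begin{equation} \label{Jscaled2}
\|f\|_{H^1}^2-\hat\gamma+a\|\nabla h\|^2+\|h-f^2\|^2<\|f\|_{L^4}^4 .
\end{equation}
Thus $z\ge1+2\limsup k\ge1$ and $z\ge\frac32t+\frac12n-1$.
It follows that $1\le z\le t\sqrt{tn}\le t(t+n)/2\le t$, and then
\[
0\le\tfrac12t(t+n)-z\le\tfrac12(t-1)(t+n-2)\le0 .
\]
So $\sqrt{tn}=(t+n)/2$, and therefore $t=n=z=1$.
Consequently $k\to0$ and $f\to f_0$ in $H^1$.
By \eqref{Jscaled2}, $h\to f_0^2$ and $\sqrt a\,\nabla h\to0$ in $L^2$.
In particular, $p_1\to3/4$ and $p_2\to0$ in the notation of Lemma \ref{near}.

\vspace{1mm} \noindent (Step 3) \hspace{1mm}
We expand $\mathcal F(U)$ to first order in $k$.
Write $\Psi'=\frac\theta2u-\frac32\mathcal E$ with $\mathcal E=(\theta^2g)'$.
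By \eqref{pw1} and \eqref{grad},
\begin{gather*}
|\nabla(\theta u)-\nabla u|\le C(1-\theta)|\nabla u|, \quad
|\nabla\mathcal E|\le C\rho|\nabla u|, \\
|\mathcal E_1|\le C\rho|u_1|, \quad |\mathcal E_2-u_1^2|\le C(1-\theta)|u_1|^2 .
\end{gather*}
After rescaling, the terms with a factor $1-\theta$ tend to zero in $L^2$,
by the strong convergence of Step 2 and dominated convergence.
Also $\|u_2-u_1^2\|+\|\nabla u_2\|=o(\sqrt\gamma)$. Hence
\[
\|\Psi'(u)-(\tfrac12u_1,-u_2)\|_\omega=o(\sqrt\gamma).
\]
By the first bound of Lemma \ref{near},
\begin{align*}
W(u)&=2M(u)+\dual{J'(u)}{(\tfrac12u_1,-u_2)}+o(\gamma k) \\
&=3\gamma(1+k)-\|\nabla u\|^2+o(\gamma k).
\end{align*}
By the second bound, together with $p_1\to3/4$, $p_2\to0$ and $0<l<2k$,
\[
\gamma^{-1}\|\nabla u\|^2=2p_1(1+k)+p_2(1+l)^2
\le\frac32+\Bigl(\frac32+\sqrt{\frac32}+o(1)\Bigr)k .
\]
Finally, $\rho\|w\|(\int P\,dx)^{1/2}\le3\rho\gamma k$ by \eqref{kl}. Altogether,
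\[
\mathcal F(U)-\frac32\gamma\ge\Bigl(\frac32-\sqrt{\frac32}+o(1)\Bigr)\gamma k>0 .
\]
This contradicts the choice of $U$ and proves Proposition \ref{key2}.
\end{proof}

\end{document}
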